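\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\ip[2]{\langle{#1},{#2}\rangle}
\newcommand\dd{{\mathrm d}}
\newcommand\BR{\mathbb{R}}
\newcommand\BC{\mathbb{C}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\CC{\mathcal{C}}
\newcommand\CG{\mathcal{G}}
\newcommand\CH{\mathcal{H}}
\newcommand\CO{\mathcal{O}}
\newcommand\prl{\mathbf{1}_{\fl}}
\newcommand\prm{\mathbf{1}_{\fm}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\vol}{vol}
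\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Minimal submanifolds in hyper-K\"ahler coadjoint orbits]{Minimal submanifolds and mean curvature flows in hyper-K\"ahler coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the complete hyper-K\"ahler metrics of Kronheimer, Biquard and Kovalev on the cotangent bundles of all flag manifolds and on all complex semisimple coadjoint orbits. For each of them we prove that the zero section is the only compact minimal submanifold of at least half the dimension. It is the unique volume minimizer in its homology class, and it attracts every compact Brakke flow of its dimension at an exponential rate. For generic parameters on a simple group of rank at least three, it is not calibrated by any parallel form. These metrics have arbitrarily large cohomogeneity, and the proof uses no formula for them. It rests on a sharp bound for the trace norm of the trace-free Hessian of a natural potential.
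\end{abstract}

\maketitle

\section{Introduction}\label{sc_intro}

A manifold of special holonomy carries parallel forms, and the submanifolds which they calibrate minimize volume \cite{HL}. It is natural to ask whether there are other minimal submanifolds, and whether the mean curvature flow finds the minimizers. Tsai and Wang \cite{TW1} answered both questions for the Stenzel, Calabi and Bryant--Salamon metrics. There the zero section is the only compact minimal submanifold of its dimension, and it is $\CC^1$ stable under the flow.

The local part of their theorem has since been explained by a curvature condition called strong stability \cite{TW2}, and Lotay and Schulze \cite{LS} extended it to varifolds and Brakke flows. The global part has been proved in a few more spaces, such as the Atiyah--Hitchin manifold \cite{TW3}; see also \cite{Trinca} for Gibbons--Hawking spaces. Each of these global results comes from computing the Hessian of a barrier function in an explicit ansatz for the metric.

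In this article we prove the global theorem for a family in which no such computation is available. The family is attached to all compact semisimple groups, it has continuous parameters, and the Calabi metrics are its simplest members.

\begin{assumption}\label{model}
Let $G$ be a compact connected semisimple Lie group, with an invariant inner product on its Lie algebra $\fg$. Let $\tau=(\tau_1,\tau_2,\tau_3)\neq0$ be a triple of commuting elements of $\fg$, and let $L\subset G$ be its centralizer. We denote by $M$ the moduli space of solutions of Nahm's equations on $[0,\infty)$ which converge exponentially to $\tau$, with its $L^2$ metric. We denote by $B\cong G/L$ the orbit of the constant solution, and we put $n=\dim B$.
\end{assumption}

The space $M$ is a complete hyper-K\"ahler manifold of real dimension $2n$. It was constructed by Kronheimer \cite{Kr} when $L$ is a torus, and by Biquard \cite{Biq} and Kovalev \cite{Kov} in general; see \cite{Bie} for a survey. It is diffeomorphic to the normal bundle of $B$, so we call $B$ the \emph{zero section}. For a generic complex structure, $M$ is the complex coadjoint orbit $G^\BC/L^\BC$. When $\tau_2=\tau_3=0$, it is the cotangent bundle of the flag manifold $G/L$, and every invariant K\"ahler metric on $G/L$ occurs as the induced metric. The metric on $M$ is explicit when $G/L$ is Hermitian symmetric \cite{BG}, but no closed formula is known in general.

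The first result is the global uniqueness of the zero section.

\begin{thm}\label{unique}
The zero section is the only compact connected minimal immersed submanifold of $M$ of dimension at least $n$. More generally, if $V\neq0$ is a stationary $k$-varifold of finite mass in $M$ and $k\geq n$, then $k=n$ and $V$ is a constant multiple of $B$.
\end{thm}

The second result says that $B$ always minimizes volume, although the holonomy usually does not account for this.

\begin{thm}\label{minimize}
There is a smooth retraction $\pi:M\to B$ such that the closed form $\Omega=\pi^*\vol_B$ has comass one, and $|\Omega(P)|=1$ only when $P$ is a tangent plane of $B$. Thus every integer multiple of $B$ is the unique compact integral cycle of least mass in its homology class.

If $G$ is simple, then $M$ has holonomy $\mathrm{Sp}(n/2)$, and $B$ is calibrated by a parallel form if and only if $\tau_1,\tau_2,\tau_3$ are linearly dependent.
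\end{thm}

Every simple group of rank at least three therefore gives minimizers which no parallel form calibrates. The smallest is $\mathrm{SU}(4)/T^3$, in a manifold of holonomy $\mathrm{Sp}(6)$. In dimension four, minimizers of this kind are known in the Atiyah--Hitchin manifold and in K3 surfaces \cite{MW1,MW2,TW3}.

The third result concerns the mean curvature flow. Since the flow of a general submanifold becomes singular, we state it for Brakke flows \cite{Ilm}. We call a Brakke flow \emph{compact} if its support stays in a compact set on each bounded time interval. Let $\rho$ be the distance to $B$.

\begin{thm}\label{stable}
There are constants $\kappa,\epsilon>0$, depending only on $M$, with the following properties. Let $\{\mu_t\}_{t\geq0}$ be a compact integral Brakke flow of dimension $k$.
\begin{enumerate}
\item[(i)] If $k>n$, then $\mu_t$ vanishes in finite time.
\item[(ii)] If $k=n$, then $\rho\leq Ce^{-\kappa t/2}$ on $\spt\mu_t$, where $C$ depends only on $M$ and $\spt\mu_0$. As $t\to\infty$, $\mu_t$ converges to $B$ with some integer multiplicity $m\geq0$.
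\item[(iii)] The zero section is strongly stable. If $\Sigma$ is a compact connected oriented $n$-dimensional submanifold with $\sup_{p\in\Sigma}\big(\rho(p)+1-\Omega(T_p\Sigma)\big)<\epsilon$, then its mean curvature flow is smooth for all time and converges smoothly to $B$.
\end{enumerate}
\end{thm}

Parts (i) and (ii) need no smallness assumption. The uniqueness, minimizing and stability statements all follow from one estimate.

\begin{thm}\label{key}
There are a smooth proper function $\psi:M\to[0,\infty)$ with $\psi^{-1}(0)=B$ and a constant $\kappa>0$ such that every $k$-plane $P$ tangent to $M$ satisfies
\begin{align}\label{key_est}
\tr_P\Hess\psi\ \geq\ k-n+\kappa\min\{\psi,1\}~.
\end{align}
\end{thm}

\begin{rmk}
The barriers in \cite{TW1} are strictly convex away from the zero section. In general $M$ has no such function. For example, the Springer fibers over subregular nilpotent elements are compact holomorphic curves in $T^*(\mathrm{SU}(3)/T^2)$ which are disjoint from $B$. They also show that Theorem \ref{unique} needs a lower bound on the dimension.
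\end{rmk}

The function $\psi$ has constant Laplacian $2n$. Along $B$, the trace-free tensor $h=\Hess\psi-g$ has the eigenvalues $-1$ and $1$, each with multiplicity $n$. We show that the sum of the absolute values of the eigenvalues of $h$ is smaller than $2n$ everywhere else. To do so, we bound $\pm h$ by a non-negative quadratic form using a matrix maximum principle, and we compute the trace of that form from a Green's function. The argument depends on Nahm's equations, and it does not treat the Ricci flat K\"ahler metrics on general complexified symmetric spaces.

Section \ref{sc_geometry} reviews the geometry of $M$. The Hessian of $\psi$ is computed in section \ref{sc_potential}, and Theorem \ref{key} is proved in section \ref{sc_estimate}. Sections \ref{sc_unique} and \ref{sc_stable} contain the applications. The holonomy and the parallel calibrations are treated in the appendix.

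\subsection{Notations and conventions}

\subsubsection{Indices and quaternions}
The indices $a,b,c$ run over $\{1,2,3\}$. When they appear together, $(a,b,c)$ is a cyclic permutation. The indices $\mu,\nu$ run over $\{0,1,2,3\}$. Let $I_0$ be the identity of $\fg\otimes\BR^4$, and let $I_1,I_2,I_3$ be left multiplication by the imaginary quaternions:
\[
(I_av)_0=-v_a~,\qquad (I_av)_a=v_0~,\qquad (I_av)_b=-v_c~,\qquad (I_av)_c=v_b~.
\]
A dot denotes the derivative in $s\in[0,\infty)$. Integrals without limits are taken in $s$ over $[0,\infty)$. A function of $s$ \emph{decays} if it and all its derivatives tend to zero exponentially.

\subsubsection{Roots}
Choose a maximal torus whose Lie algebra contains the $\tau_a$. Write $\fg=\fl\oplus\fm$, where $\fl$ is the Lie algebra of $L$, and let $\prl,\prm$ be the orthogonal projections. The space $\fm$ is the sum of the real root planes $\fm_\alpha$ over the positive roots for which $\alpha(\tau)=(\alpha(\tau_1),\alpha(\tau_2),\alpha(\tau_3))\in\BR^3$ is nonzero. On $\fm_\alpha$ we have $\ad\tau_a=\alpha(\tau_a)J$, where $J$ is a rotation by a right angle. Put
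\[
\lambda_\alpha=|\alpha(\tau)|~,\qquad x_\alpha=\alpha(\tau)/\lambda_\alpha~,\qquad \Lambda=\Big(-\sum_a(\ad\tau_a)^2\Big)^{1/2}~.
\]
Thus $\Lambda=\lambda_\alpha$ on $\fm_\alpha$, and $\Lambda=0$ on $\fl$. For $x\in\BR^3$ we write $I_x=\sum_ax_aI_a$.

\section{Geometry of the Kronheimer metrics}\label{sc_geometry}

\subsection{The moduli space}
Consider smooth maps $T=(T_0,T_1,T_2,T_3):[0,\infty)\to\fg\otimes\BR^4$ such that $T-(0,\tau)$ decays and
\begin{align}\label{nahm}
\dot T_a+[T_0,T_a]+[T_b,T_c]=0~.
\end{align}
A gauge transformation is a map $\gamma:[0,\infty)\to G$ such that $\dot\gamma\gamma^{-1}$ decays and $\gamma(\infty)\in L$. It sends $T$ to $(\gamma T_0\gamma^{-1}-\dot\gamma\gamma^{-1},\gamma T_a\gamma^{-1})$. The manifold $M$ is the set of solutions modulo the gauge transformations with $\gamma(0)=1$. The remaining ones define the action of $G$.

A unique gauge transformation with $\gamma(\infty)=1$ makes $T_0=0$. Then \eqref{nahm} becomes the autonomous system
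\begin{align}\label{nahm0}
\dot T_a=-[T_b,T_c]~.
\end{align}
Its linearization at the rest point $\tau$ vanishes on $\fl^3$. On $\fm_\alpha^3$ it has the eigenvalues $-\lambda_\alpha,0,\lambda_\alpha$, each twice. The solutions which converge exponentially to $\tau$ therefore form the strong stable manifold $W\cong\BR^n$, with $T_\tau W\subset\fm^3$, and
\[
M=G\times_LW~.
\]
By the stable manifold theorem, the derivatives of $T\in W$ with respect to local coordinates on $W$ decay, locally uniformly. Everything below is $G$-invariant, so we compute at points of $W$.

\subsection{The Laplacian on the half-line}
Fix $T\in W$. Let $E$ be an orthogonal representation of $G$. Let $A_a(s)$ be the skew-symmetric operator by which $T_a(s)$ acts on $E$, and let $E^\tau$ be the subspace annihilated by all the $\tau_a$. Put $D_0=\dd/\dd s$ and $D_a=A_a$, and define
\[
Du=(D_\mu u)_\mu~,\qquad D^*v=-\sum_\mu D_\mu v_\mu~,\qquad \Delta u=D^*Du=-\ddot u-\sum_aA_a^2u~.
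\]
We use the same symbols for every $E$. In particular, $\Delta U=-\ddot U-\sum_a[A_a,[A_a,U]]$ on $\End(E)$.

Let $\CH$ be the Hilbert space of $E$-valued functions with $u(0)=0$ and $Du\in L^2$, with the norm $\|Du\|_{L^2}$. Its elements satisfy
\begin{align}\label{sqrt}
|u(s)|\leq\sqrt s\,\|Du\|_{L^2}~.
\end{align}

\begin{lem}\label{lem_ode}
Suppose that $w:[0,\infty)\to E$ decays.
\begin{enumerate}
\item[(i)] If $\Delta u=w$ and $u$ grows at most linearly, then there are $u_1,u_0\in E^\tau$ such that $u-su_1-u_0$ decays. We call $u_1$ the \emph{slope} of $u$.
\item[(ii)] For each $u_1\in E^\tau$, there is a unique solution of $\Delta u=w$ with $u(0)=0$ and slope $u_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Replacing $T$ by $\tau$ in the equation makes an exponentially small error. Diagonalize the action of $-\sum_a\tau_a^2$, whose kernel is $E^\tau$. Each component of $u$ then solves an equation $-\ddot y+\lambda^2y=\CO(e^{-\varepsilon s})$. If $\lambda>0$, a solution of at most linear growth is exponentially small, together with its derivative. If $\lambda=0$, the same holds after subtracting an affine function. The equation gives the higher derivatives.

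(ii) Since $\Delta(su_1)$ decays, we may assume that $u_1=0$. By \eqref{sqrt}, $v\mapsto\int\ip wv$ is a bounded functional on $\CH$. Its Riesz representative solves $\Delta u=w$, and it has slope zero by \eqref{sqrt}. The difference of two solutions satisfies $\int|Du|^2=0$ by (i) and integration by parts, so it vanishes.
\end{proof}

We write $\Delta^{-1}w$ for the solution with $u(0)=0$ and slope zero.

\subsection{The metric and its connection}
Take $E=\fg$. The linearization of \eqref{nahm} is
\[
D_0v_a-D_av_0+D_bv_c-D_cv_b=D^*I_av=0~,
\]
and gauge invariance gives $D^*I_aD=0$. Let
\[
H_T=\{v:\ v\text{ decays, and }D^*I_\mu v=0\text{ for all }\mu\}~.
\]
For a decaying $v$, put
\begin{align}\label{proj}
\Pi v=v-\sum_\mu I_\mu D\,\Delta^{-1}D^*I_\mu^{-1}v~.
\end{align}
Then $\Pi v\in H_T$. Integration by parts shows that the sum in \eqref{proj} is orthogonal to $H_T$. Thus $\Pi$ is the $L^2$ orthogonal projection onto $H_T$.

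The tangent space of $M$ consists of the decaying solutions of the linearized equations, modulo those of the form $Du$ with $u(0)=0$. The projection $\Pi$ identifies it with $H_T$. The hyper-K\"ahler structure of \cite{Kr,Biq,Kov} is given by $g(v,v)=\int|v|^2$ and $I_1,I_2,I_3$.

As for a finite dimensional quotient, the Levi-Civita connection is obtained by differentiating along a horizontal lift and applying $\Pi$. Indeed, this connection is metric, and it is torsion-free because $\Pi$ annihilates the gauge directions. In particular, if a curve of solutions $T(r)$ represents a geodesic and $T'(0)\in H_T$, then
\begin{align}\label{geod}
\Pi\,T''(0)=0~.
\end{align}

\subsection{The zero section}\label{sc_zero}
Let $T\equiv\tau$. The tangent space of $B$ is spanned by the vectors
\[
v^u=D(e^{-\lambda_\alpha s}u)=\lambda_\alpha e^{-\lambda_\alpha s}\,(-u,\ x_\alpha\otimes Ju)~,\qquad u\in\fm_\alpha~.
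\]
They satisfy $I_{x_\alpha}v^u=v^{Ju}$. Hence $\ell_\alpha=\{v^u:u\in\fm_\alpha\}$ is a complex line for $I_{x_\alpha}$, and it spans a quaternionic line $H_\alpha$. We obtain orthogonal decompositions
\begin{align}\label{decomp}
T_\tau M=\bigoplus_\alpha H_\alpha~,\qquad T_\tau B=\bigoplus_\alpha\ell_\alpha~.
\end{align}
The maximal torus fixes no nonzero vector of $T_\tau M$. It fixes the mean curvature vector of $B$, so $B$ is minimal.

The symmetric operator
\[
K_\tau=\sum_aI_a\ad\tau_a\in\End(\fg\otimes\BR^4)
\]
equals $\lambda_\alpha I_{x_\alpha}J$ on $\fm_\alpha\otimes\BR^4$. Thus $K_\tau^2=\Lambda^2$. It acts as $-\lambda_\alpha$ on $\ell_\alpha$. It acts as $\lambda_\alpha$ on the orthogonal complement of $\ell_\alpha$ in $H_\alpha$, which is $I_y\ell_\alpha$ for any unit vector $y\perp x_\alpha$.

\section{The potential and its Hessian}\label{sc_potential}

Define a smooth $G$-invariant function on $M$ by
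\begin{align}\label{psi}
\psi=\frac23\int\sum_a\big(|T_a|^2-|\tau_a|^2\big)~.
\end{align}
This is a symmetric version of the integral which gives the K\"ahler potential when $\tau_2=\tau_3=0$; compare \cite{HKLR} and \cite[section 1.4]{Bie}. For $T\in W$ and $t\geq0$, let $T^t=T(\,\cdot+t)\in W$.

\begin{lem}\label{lem_proper}
The function $\psi$ is proper and vanishes on $B$. Outside $B$ it is positive and has no critical point. Moreover, $\psi(T^t)$ decreases to zero as $t\to\infty$.
\end{lem}

\begin{proof}
Let $e(s)$ be the integrand in \eqref{psi}. By \eqref{nahm0},
\[
\dot e=-6\ip{T_1}{[T_2,T_3]}~,\qquad \ddot e=6\sum_a|\dot T_a|^2~.
\]
Since $e$ decays, it is positive and decreasing unless $T\equiv\tau$. Together with $\frac{\dd}{\dd t}\psi(T^t)=-\frac23e(t)$, this proves everything except properness.

Let $U$ be a compact neighborhood of $\tau$ in $W$, and let $e_0>0$ be the minimum of $e(0)$ on $\partial U$. Suppose that $T\notin U$ and $\psi(T)\leq R$. Let $t$ be the first time at which $T^t\in\partial U$. Then $e\geq e_0$ on $[0,t]$, so $t\leq3R/(2e_0)$. Since $|\dot T|\leq C|T|^2$ and $\int_0^t|T|^2\leq\frac32R+t|\tau|^2$, the solution is bounded on $[0,t]$ in terms of $R$.

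For a sequence of such solutions, pass to a subsequence along which $t$ and $T^t\in\partial U$ converge. By the uniform bound, the limit extends backward as a solution of \eqref{nahm0} for the limiting time. Continuity of the flow then shows that the subsequence converges in $W$.
\end{proof}

Let $\zeta_a$ be the $\fg$-valued solution of $\Delta\zeta_a=0$ with $\zeta_a(0)=0$ and slope $\tau_a$. Put
\[
K(s)=\sum_aI_a\ad\zeta_a(s)~.
\]
This is a symmetric endomorphism of $\fg\otimes\BR^4$. Since $\ad$ is equivariant,
\begin{align}\label{K}
\Delta K=0~,\qquad K(0)=0~,\qquad K\text{ has slope }K_\tau~.
\end{align}

\begin{prop}\label{prop_hess}
We have $\Hess\psi=g+h$, where
\[
h(v,v)=2\int\ip{Kv}{v}~,\qquad v\in H_T~.
\]
The tensor $h$ is trace-free. Near $B$, $\psi=\rho^2+\CO(\rho^3)$.
\end{prop}

\begin{proof}
We first decompose $(0,2T_1,2T_2,2T_3)$. Let
\[
S=(0,\ T_a+s\dot T_a)~,\qquad Y=\sum_aI_aD\zeta_a~.
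\]
The vector $S$ is the derivative at $r=1$ of the solutions $rT(rs)$, so $D^*I_aS=0$. Also $D^*S=s\sum_a[T_a,[T_b,T_c]]=0$ by the Jacobi identity. We have $D^*I_\mu Y=0$ for all $\mu$, because $\Delta\zeta_a=0$ and $D^*I_aD=0$. Both $S-(0,\tau)$ and $Y-(0,\tau)$ decay. Hence $S-Y\in H_T$.

By \eqref{nahm0}, $\sum_aI_aD(sT_a)=(0,\ T_a+3s\dot T_a)$. Therefore
\begin{align}\label{multiplier}
(0,2T_1,2T_2,2T_3)=3(S-Y)+\sum_aI_aD\xi_a~,\qquad \xi_a=3\zeta_a-sT_a~.
\end{align}
Each $\xi_a$ vanishes at $s=0$ and grows at most linearly.

Let $T(r)$ represent a geodesic, with $T'(0)=v\in H_T$. Differentiating \eqref{nahm} twice at $r=0$ gives $D^*I_aT''=-2([v_0,v_a]+[v_b,v_c])$. For any $\xi\in\fg$,
\begin{align}\label{bracket}
2\ip{\xi}{[v_0,v_a]+[v_b,v_c]}=\ip{I_a[\xi,v]}{v}~.
\end{align}
Pair \eqref{multiplier} with the decaying function $T''$. By \eqref{geod}, the term $S-Y$ contributes nothing. Integrating the other terms by parts, we get
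\begin{align}\label{hess1}
\frac32\Hess\psi(v,v)&=2\int\sum_a|v_a|^2-\int\sum_a\ip{\xi_a}{D^*I_aT''}\notag\\
&=2\int\sum_a|v_a|^2+3\int\ip{Kv}{v}-\int s\sum_a\ip{I_a[T_a,v]}{v}~.
\end{align}

To evaluate the last term, put $f_1=\sum_a\ip{T_a}{[v_0,v_a]}$ and $f_2=\sum_a\ip{T_a}{[v_b,v_c]}$. The equations which define $H_T$ read
\[
\dot v_0=-\sum_a[T_a,v_a]~,\qquad \dot v_a=[T_a,v_0]-[T_b,v_c]+[T_c,v_b]~.
\]
They give $\frac{\dd}{\dd s}|v_0|^2=2f_1$ and $\frac{\dd}{\dd s}\sum_a|v_a|^2=2f_1-4f_2$. By \eqref{bracket},
\[
\sum_a\ip{I_a[T_a,v]}{v}=2(f_1+f_2)=\frac12\frac{\dd}{\dd s}\Big(3|v_0|^2-\sum_a|v_a|^2\Big)~.
\]
After one more integration by parts, the right hand side of \eqref{hess1} becomes $\frac32\int|v|^2+3\int\ip{Kv}{v}$. This is the formula.

Since $\sum_\mu I_\mu^{-1}I_aI_\mu=0$, we have $\sum_\mu h(I_\mu v,I_\mu v)=0$. The space $H_T$ is quaternionic, so $\tr h=0$.

At $T\equiv\tau$ we have $K=sK_\tau$, and $2\lambda_\alpha\int s|v|^2=\int|v|^2$ for $v\in H_\alpha$. By section \ref{sc_zero}, $\Hess\psi$ is twice the projection onto the normal space of $B$. This gives the expansion of $\psi$.
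\end{proof}

\section{The estimate of the Hessian}\label{sc_estimate}

\subsection{A comparison principle}
The following lemma is a one dimensional version of Hamilton's maximum principle for symmetric tensors \cite{Ham}.

\begin{lem}\label{lem_comp}
Let $U(s)$ be symmetric endomorphisms of an orthogonal representation of $G$. Suppose that $\Delta U=0$, $U(0)\geq0$ and $\lim_{s\to\infty}U(s)/s\geq0$. Then $U(s)\geq0$ for all $s$.
\end{lem}

\begin{proof}
Let $\sigma(s)$ be the least eigenvalue of $U(s)$, and suppose that it is negative somewhere. Let $y=s+\log(1+s)$. For small $\varepsilon>0$, the function $\sigma+\varepsilon y$ has a negative minimum at some $s_0\in(0,\infty)$. Let $u$ be a unit eigenvector for $\sigma(s_0)$. Then $\ip{Uu}{u}+\varepsilon y$ also has a minimum at $s_0$, so $\ip{\ddot Uu}{u}\geq-\varepsilon\ddot y>0$ there. But at $s_0$ the equation gives
\[
\ip{\ddot Uu}{u}=-\sum_a\ip{[A_a,[A_a,U]]u}{u}=-2\sum_a\ip{(U-\sigma)A_au}{A_au}\leq0~.
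\]
This is a contradiction.
\end{proof}

Let $Z$ be the $\End(\fg)$-valued solution of $\Delta Z=0$ with $Z(0)=0$ and slope $\Lambda$. It is symmetric by uniqueness, and it is non-negative by Lemma \ref{lem_comp}. By Lemma \ref{lem_ode}, $Z-s\Lambda-Z_0$ decays for some constant $Z_0$. Define
\[
\delta(T)=\tr(\prl Z_0)=\lim_{s\to\infty}\tr(\prl Z(s))~,\qquad q(v,v)=2\int\sum_\mu\ip{Zv_\mu}{v_\mu}~.
\]

\begin{prop}\label{prop_dom}
On $H_T$, we have $-q\leq h\leq q$.
\end{prop}

\begin{proof}
Since $K_\tau^2=\Lambda^2$, we have $\Lambda\pm K_\tau\geq0$ on $\fg\otimes\BR^4$. By \eqref{K}, Lemma \ref{lem_comp} applies to $Z\pm K$.
\end{proof}

\subsection{The trace of $q$}
Take $E=\fg$. For $s'>0$ and $u\in\fg$, let $\CG(\,\cdot\,,s')u\in\CH$ represent the functional $f\mapsto\ip{f(s')}{u}$. Then $\CG(s,s')^\top=\CG(s',s)$, and $\CG$ is the kernel of $\Delta^{-1}$. Its diagonal $\Gamma(s)=\CG(s,s)$ satisfies
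\begin{align}\label{variational}
\ip{\Gamma(s)u}{u}=\sup\big\{\ip{f(s)}{u}^2:\ f\in\CH,\ \|Df\|_{L^2}=1\big\}~.
\end{align}
In particular, $0\leq\Gamma(s)\leq s$ by \eqref{sqrt}.

Let $\{v^j\}$ be an orthonormal basis of $H_T$, and put
\[
\Theta(s)=\sum_{j,\nu}v^j_\nu(s)\,v^j_\nu(s)^\top\in\End(\fg)~.
\]
The next lemma is the analogue, on the half-line, of the identity for the density of zero modes in the ADHM--Nahm construction \cite{CG}.

\begin{lem}\label{lem_density}
We have $\Theta=2\Delta\Gamma$.
\end{lem}

\begin{proof}
Let $X_-$ be the matrix whose columns solve $\Delta u=0$, with $X_-(0)=0$ and $\dot X_-(0)=1$. It is invertible for $s>0$, because $|u|^2$ is convex for every solution $u$. The columns of $\CG(\,\cdot\,,s')$ vanish at $0$ and solve $\Delta u=0$ away from $s'$. Hence
\[
\CG(s,s')=X_-(s)X_+(s')^\top\qquad\text{for }s\leq s'
\]
for some matrix $X_+$. By the symmetry of $\CG$, the columns of $X_+$ also solve $\Delta u=0$.

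The kernel of $\Pi$ is $\sum_jv^j(s)v^j(s')^\top$. Apply \eqref{proj} to functions with compact support to the right of $s$, and integrate by parts. For $s<s'$ this gives
\[
\sum_jv^j(s)\,v^j(s')^\top=-\sum_\mu I_\mu\,(DX_-)(s)\,(DX_+)(s')^\top I_\mu^{-1}~.
\]
Let $s'\to s$, and take the trace over the factor $\BR^4$. We obtain
\[
\Theta=-4\sum_\nu(D_\nu X_-)(D_\nu X_+)^\top~.
\]
Each $D_\nu$ acts on $\End(\fg)=\fg\otimes\fg$ as a derivation, and $\Delta=-\sum_\nu D_\nu^2$. Therefore $\Delta(X_-X_+^\top)=-2\sum_\nu(D_\nu X_-)(D_\nu X_+)^\top$.
\end{proof}

\begin{prop}\label{prop_trace}
We have $\tr q\leq2n-4\delta$.
\end{prop}

\begin{proof}
The function $\Theta$ decays. By Lemmas \ref{lem_density} and \ref{lem_ode}, $\Gamma$ is smooth on $[0,\infty)$, and $\Gamma-s\Gamma_1-\Gamma_0$ decays for some constants $\Gamma_1,\Gamma_0$. Note that $0\leq\Gamma_1\leq1$. Since $\Delta Z=0$ and $Z(0)=\Gamma(0)=0$, Green's identity gives
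\begin{align}\label{green}
\frac14\tr q=\int\ip{Z}{\Delta\Gamma}=\lim_{s\to\infty}\big(\ip{\dot Z}{\Gamma}-\ip{Z}{\dot\Gamma}\big)=\tr(\Lambda\Gamma_0)-\tr(Z_0\Gamma_1)~.
\end{align}

Let $u\in\fm_\alpha$ be a unit vector. Let $f\in\CH$ have norm one, and put $y=\ip fu$. By \eqref{sqrt},
\[
\lambda_\alpha|y(r)|\leq\Big(\sum_a|[\tau_a,f(r)]|^2\Big)^{1/2}\leq\Big(\sum_a|A_af(r)|^2\Big)^{1/2}+C\sqrt r\,e^{-\varepsilon r}~.
\]
Hence, as $s\to\infty$ and uniformly in $f$,
\[
1+o(1)\geq\int_{s/2}^\infty(\dot y^2+\lambda_\alpha^2y^2)\,\dd r\geq\lambda_\alpha\big(1+\tanh(\lambda_\alpha s/2)\big)\,y(s)^2~.
\]
The right hand side is the minimum of the integral for a given value of $y(s)$. By \eqref{variational}, $\limsup_{s\to\infty}\ip{\Gamma(s)u}{u}\leq1/(2\lambda_\alpha)$. It follows that $\Gamma_1$ vanishes on $\fm$, and that $\tr(\Lambda\Gamma_0)\leq n/2$.

Now let $u\in\fl$ be a unit vector. The function $f(r)=\min\{r,s\}\,u$ has $\|Df\|_{L^2}^2=s+\CO(1)$. By \eqref{variational}, $\ip{\Gamma(s)u}{u}\geq s-\CO(1)$. Thus $\Gamma_1=\prl$, and \eqref{green} is at most $n/2-\delta$.
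\end{proof}

\subsection{The lower bound for $\delta$}

\begin{prop}\label{prop_delta}
There is a constant $\kappa>0$ such that $2\delta\geq\kappa\min\{\psi,1\}$ on $W$.
\end{prop}

\begin{proof}
Let $Q$ be the solution of $\Delta Q=0$ with $Q(0)=0$ and slope $\prm$. Write $Q=s\prm+R$, and let $R_\infty=\lim_{s\to\infty}R$. With $\lambda=\min_\alpha\lambda_\alpha$, Lemma \ref{lem_comp} gives $Z\geq\lambda Q$. Hence $\delta\geq\lambda\tr(\prl R_\infty)$.

The function $\tr R$ is affine and bounded, and it vanishes at $0$. So $\tr R=0$. Integration by parts gives, as $r\to\infty$,
\[
\int_0^r|DQ|^2\,\dd s=\ip{Q(r)}{\dot Q(r)}=nr+\tr(\prm R_\infty)+o(1)~.
\]
Substitute $|\dot Q|^2=n+2\tr(\prm\dot R)+|\dot R|^2$. We find that
\begin{align}\label{energy}
\int\Big(|\dot R|^2+\sum_a|[A_a,Q]|^2\Big)=-\tr(\prm R_\infty)=\tr(\prl R_\infty)\leq\delta/\lambda~.
\end{align}

Suppose first that $\psi(T)\leq1$. Then the $A_a$ are uniformly bounded on $[0,1]$ by Lemma \ref{lem_proper}, and $|R|^2\leq\delta/\lambda$ there by \eqref{energy}. We have $s[A_a,\prm]=[A_a,Q]-[A_a,R]$. The linear map $u\mapsto[\ad u,\prm]$ on $\fg$ has kernel $\fl$, because $\fl$ contains a Cartan subalgebra and so is its own normalizer. Therefore
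\[
F(T):=\int_0^1s^2\sum_a|\prm T_a|^2\,\dd s\leq C\delta(T)~.
\]

Since $T_\tau W\subset\fm^3$, the smooth function $F$ has a nondegenerate minimum at $\tau$. Thus $F\geq c\,\psi$ near $\tau$, for some $c>0$. Moreover, $F$ has no other zero. Indeed, if $F(T)=0$, then $T$ takes values in $\fl^3$. As the $\tau_a$ are central in $\fl$, equation \eqref{nahm0} gives $|\dot T|\leq C|T-\tau|^2$. Exponential convergence then forces $T\equiv\tau$. By compactness, $2\delta\geq\kappa\psi$ on $\{\psi\leq1\}$ for some $\kappa>0$.

Suppose now that $\psi(T)>1$. By Lemma \ref{lem_proper}, $\psi(T^t)=1$ for some $t>0$. The function $Z(\,\cdot+t)$ solves the equation for $T^t$, has slope $\Lambda$, and is non-negative at $0$. By Lemma \ref{lem_comp}, it dominates the solution which defines $\delta(T^t)$. Hence $2\delta(T)\geq2\delta(T^t)\geq\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{key}}
Let $P\subset H_T$ be a $k$-plane. Since $\tr h=0$, Propositions \ref{prop_dom} and \ref{prop_trace} give
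\[
\tr_Ph=\frac12\big(\tr_Ph-\tr_{P^\perp}h\big)\geq-\frac12\tr q\geq-n+2\delta~.
\]
Thus $\tr_P\Hess\psi\geq k-n+2\delta$. Proposition \ref{prop_delta} and Lemma \ref{lem_proper} finish the proof.\qed

\section{The uniqueness of the zero section}\label{sc_unique}

Since $h\leq q$, $q\geq0$ and $\tr q\leq2n$, we also have $\Hess\psi\leq(2n+1)g$. Let $\varphi_t$ be the flow of $-\nabla\psi$. It exists for all $t\geq0$, because $\psi$ is proper. Along it,
\[
\frac{\dd}{\dd t}\psi=-|\nabla\psi|^2~,\qquad \frac{\dd}{\dd t}|\nabla\psi|^2\geq-(4n+2)|\nabla\psi|^2~.
\]
Integrating over $t\in[0,\infty)$ gives
\begin{align}\label{gradient}
|\nabla\psi|^2\leq(4n+2)\,\psi~.
\end{align}

\subsection{Proof of Theorem \ref{unique}}
Let $\chi\geq0$ be a smooth function which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The vector field $\chi(\psi/R)\nabla\psi$ has compact support, so
\[
\int\chi(\psi/R)\,\tr_P\Hess\psi\ \dd V=-\frac1R\int\chi'(\psi/R)\,|\nabla^P\psi|^2\ \dd V~.
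\]
By \eqref{gradient}, the right hand side is at most $C\,\|V\|(\{\psi\geq R\})$. This tends to zero as $R\to\infty$. By \eqref{key_est},
\[
\int\big(k-n+\kappa\min\{\psi,1\}\big)\,\dd\|V\|\leq0~.
\]
Hence $k=n$, and $V$ is supported in $B$. By the constancy theorem \cite[Theorem 41.1]{Simon}, a stationary $n$-varifold supported in a connected $n$-dimensional submanifold is a constant multiple of that submanifold.

If $V$ comes from a compact connected immersed submanifold, the immersion is a covering of $B$. It is a diffeomorphism, since flag manifolds are simply connected.\qed

\subsection{Proof of Theorem \ref{minimize}}
By Lemma \ref{lem_proper} and Proposition \ref{prop_hess}, $\psi$ is a proper Morse--Bott function whose critical set is $B$. Let $W'$ be the local stable manifold of the point $\tau$ under $\varphi_t$, chosen to be $L$-invariant. It is tangent to the normal space of $B$. After shrinking $W'$, the action of $G$ identifies $G\times_LW'$ with a neighborhood of $B$. There the limit $\pi=\lim_{t\to\infty}\varphi_t$ is the bundle projection. Every trajectory enters this neighborhood, so $\pi=\pi\circ\varphi_t$ is defined and smooth on $M$. Along $B$, its differential is the orthogonal projection onto $TB$.

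Let $P\subset T_pM$ be an oriented $n$-plane, and let $P_t=\dd\varphi_t(P)$. Since $\varphi_t^*\Omega=\Omega$, the first variation formula and \eqref{key_est} give
\begin{align*}
|\Omega(P)|&=|\Omega(P_t)|\exp\Big(-\int_0^t\tr_{P_r}\Hess\psi\ \dd r\Big)\\
&\leq|\Omega(P_t)|\exp\Big(-\kappa\int_0^t\min\{\psi(\varphi_r(p)),1\}\,\dd r\Big)~.
\end{align*}
The form $\Omega$ has comass one along $B$, so $\limsup_{t\to\infty}|\Omega(P_t)|\leq1$. Thus $|\Omega(P)|\leq1$. Equality forces $p\in B$, and then $P=T_pB$.

If a compact integral cycle $\Sigma$ is homologous to $mB$, its mass is at least $|\Sigma(\Omega)|=|m|\vol(B)$. In the case of equality, $\Sigma$ is supported in $B$, and so $\Sigma=mB$. The remaining assertions are Propositions \ref{prop_hol} and \ref{prop_cal}.\qed

\section{The stability of the zero section}\label{sc_stable}

\subsection{Proof of Theorem \ref{stable} (i) and (ii)}
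Once \eqref{key_est} is known, we can argue as in \cite{TW1,LS}. Let $u(p,t)$ be a smooth function such that $\partial_tu\leq\tr_P\Hess u$ for all $k$-planes $P$. Suppose that $u(\,\cdot\,,0)\leq c$ on $\spt\mu_0$. The $\CC^2$ function $\phi=\max\{u-c,0\}^3$ satisfies the same differential inequality. Since the flow is compact, Brakke's inequality gives
\[
\int\phi\,\dd\mu_t\leq\int_0^t\!\int\big(\partial_t\phi-\tr_P\Hess\phi-\phi|H|^2\big)\,\dd\mu_r\,\dd r\leq0~.
\]
Here $P$ and $H$ are the tangent plane and the mean curvature of $\mu_r$. Hence $u(\,\cdot\,,t)\leq c$ on $\spt\mu_t$.

If $k>n$, take $u=\psi+(k-n)t$. Then $\mu_t=0$ as soon as $(k-n)t>\max_{\spt\mu_0}\psi$.

If $k=n$, then \eqref{key_est} gives
\[
\tr_P\Hess(\psi e^\psi)\geq(1+\psi)e^\psi\,\kappa\min\{\psi,1\}\geq\kappa\,\psi e^\psi~.
\]
So we may take $u=e^{\kappa t}\psi e^\psi$. We conclude that
\[
\psi e^\psi\leq e^{-\kappa t}\max_{\spt\mu_0}\psi e^\psi\qquad\text{on }\spt\mu_t~.
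\]
On each sublevel set of $\psi$ we have $\rho^2\leq C\psi$. This proves the bound on $\rho$.

The mass of $\mu_t$ is non-increasing, so it has a limit $\mathbf m$. Let $t_j\to\infty$. By the compactness theorem for integral Brakke flows \cite[section 7]{Ilm}, a subsequence of the flows $\mu_{t_j+t}$ converges, for every $t\in[-1,1]$, to an integral Brakke flow $\bar\mu_t$. This flow is supported in $B$ and has constant mass $\mathbf m$. By Brakke's inequality, $\bar\mu_t$ is a stationary integral varifold for almost every $t$. By the constancy theorem it is then $mB$, where $m=\mathbf m/\vol(B)$ is an integer.

For each positive smooth $\phi$, the function $\int\phi\,\dd\bar\mu_t-C_\phi t$ is non-increasing for some constant $C_\phi$. Hence $\bar\mu_t=mB$ for every $t\in(-1,1)$, and in particular for $t=0$. Since $m$ does not depend on the sequence, $\mu_t\to mB$.\qed

\subsection{Proof of Theorem \ref{stable} (iii)}
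Let $\eta$ be a unit normal vector of $B$ at $p$, and let $\{e_i\}$ be an orthonormal basis of $T_pB$. Put
\[
\mathcal S(\eta)=-\sum_i\sec(e_i,\eta)-|\mathrm{II}_\eta|^2~,
\]
where $\mathrm{II}_\eta$ is the second fundamental form in the direction $\eta$. This is the zeroth order term of the second variation of volume. Strong stability means that $\mathcal S>0$.

Tsai and Wang proved the following \cite[Theorem B]{TW2}. If a compact oriented minimal submanifold is strongly stable, then the mean curvature flow of every sufficiently $\CC^1$ close submanifold exists for all time and converges smoothly to it. Under the hypothesis of (iii) with $\epsilon$ small, the nearest point projection $\Sigma\to B$ is a covering, and hence a diffeomorphism. So $\Sigma$ is a $\CC^1$ small normal graph. It remains to show that $\mathcal S>0$.

Transport the $e_i$ in parallel along the geodesic $\exp_p(r\eta)$, and let $P_r$ be their span. Consider the Riccati equation for $\Hess\rho$ along this geodesic. The block of $\Hess\rho$ on $P_r$ is $-\mathrm{II}_\eta+\CO(r)$, and the block between $P_r$ and $P_r^\perp$ is $\CO(r)$. Hence $\frac{\dd}{\dd r}\tr_{P_r}\Hess\rho=\mathcal S(\eta)+\CO(r)$. Since $B$ is minimal,
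\[
\tr_{P_r}\Hess(\rho^2)=2r^2\mathcal S(\eta)+\CO(r^3)~.
\]

Let $y^j$ be the normal Fermi coordinates. By Proposition \ref{prop_hess}, $\psi-\rho^2$ is a cubic form in the $y^j$ with smooth coefficients. We have $\dd y^j(e_i)=\CO(r)$. Since $B$ is minimal, we also have $\tr_{P_r}\Hess y^j=\CO(r)$. Thus $\tr_{P_r}\Hess(\psi-\rho^2)=\CO(r^3)$. Now \eqref{key_est} gives $2r^2\mathcal S(\eta)\geq\kappa r^2+\CO(r^3)$, and so $\mathcal S\geq\kappa/2$.\qed

\appendix

\section{Holonomy and parallel calibrations}

In this appendix $G$ is simple, and $d=n/2$ is the quaternionic dimension of $M$.

\begin{prop}\label{prop_hol}
The holonomy group of $M$ is $\mathrm{Sp}(d)$.
\end{prop}

\begin{proof}
The manifold $M$ is complete and simply connected. It is not flat, because it contains the compact minimal submanifold $B$.

Suppose that $M$ is reducible. The factors of its de Rham decomposition, with the flat part counted as one factor, are preserved by the $I_a$ and by the connected group $G$. So $TM=E_1\oplus E_2$, where the $E_i$ are nonzero, parallel, quaternionic and $G$-invariant. The quaternionic lines $H_\alpha$ in \eqref{decomp} are the isotypic components for the maximal torus. Each of them therefore lies in $E_1$ or in $E_2$. This splits $\fm=\fm_1\oplus\fm_2$ into two nonzero sums of root planes.

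The distributions $E_i\cap TB$ are integrable, so $\fl\oplus\fm_i$ is a subalgebra. It preserves its orthogonal complement in $\fg$. Hence $[\fm_1,\fm_2]\subset\fm_1\cap\fm_2=0$. Then $\fm_1+[\fm_1,\fm_1]$ is a nonzero proper ideal, which contradicts the simplicity of $\fg$.

Thus $M$ is irreducible. It is Ricci flat and not flat, so it is not locally symmetric. Its holonomy lies in $\mathrm{Sp}(d)$, and Berger's classification \cite[chapter 10]{Besse} leaves only $\mathrm{Sp}(d)$ itself.
\end{proof}

\begin{prop}\label{prop_cal}
The zero section is calibrated by a parallel form if and only if $\tau_1,\tau_2,\tau_3$ are linearly dependent.
\end{prop}

\begin{proof}
A vector $y\in\BR^3$ is orthogonal to all the $x_\alpha$ if and only if $\sum_ay_a\tau_a=0$. So the $\tau_a$ are linearly dependent exactly when the $x_\alpha$ lie in a plane through the origin.

For $y\in\BR^3$, let $\omega_y=g(I_y\,\cdot\,,\cdot\,)$. Write $\omega_1,\omega_2,\omega_3$ for the three K\"ahler forms. Given unit vectors $z_\alpha\in\BR^3$, choose an $I_{z_\alpha}$-complex line in each $H_\alpha$, with area form $\vol_\alpha$. Let $P(z)$ be the sum of these oriented lines. By \eqref{decomp}, $T_\tau B$ is such a plane, with $z_\alpha=x_\alpha$. We have
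\begin{align}\label{restrict}
\omega_y|_{P(z)}=\sum_\alpha\ip{y}{z_\alpha}\,\vol_\alpha~.
\end{align}

Suppose that the $x_\alpha$ lie in a plane. After a rotation, $x_\alpha=(\cos\theta_\alpha,\sin\theta_\alpha,0)$. Put $\theta=\sum_\alpha\theta_\alpha$. The parallel form $\re\big(e^{-i\theta}(\omega_1+i\omega_2)^d/d!\big)$ is a special Lagrangian calibration for $I_3$. By \eqref{restrict}, it equals $1$ on $T_\tau B$. It is $G$-invariant, so it calibrates $B$.

Conversely, suppose that a parallel $n$-form $\Phi$ calibrates $B$. By Proposition \ref{prop_hol} and the first fundamental theorem for the symplectic group \cite{Weyl}, $\Phi$ is a homogeneous polynomial of degree $d$ in $\omega_1,\omega_2,\omega_3$. By \eqref{restrict}, $\Phi(P(z))$ is a symmetric $d$-linear form in the vectors $z_\alpha$. This form has norm one, and it attains its norm at $(x_\alpha)$.

Carando and Rodr\'iguez \cite[Theorem 1.1]{CR} proved that if a nonzero symmetric $d$-linear form on a real Hilbert space, with $d\geq3$, attains its norm at a $d$-tuple of unit vectors, then these vectors span a space of dimension at most two. For $d\leq2$ the same conclusion is trivial. Hence the $x_\alpha$ lie in a plane.
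\end{proof}

\begin{thebibliography}{99}

\bibitem{HL} R.~Harvey and H.~B.~Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{TW1} C.-J.~Tsai and M.-T.~Wang, \emph{Mean curvature flows in manifolds of special holonomy}, J. Differential Geom. \textbf{108} (2018), 531--569; arXiv:1605.03645.

\bibitem{TW2} C.-J.~Tsai and M.-T.~Wang, \emph{A strong stability condition on minimal submanifolds and its implications}, J. Reine Angew. Math. \textbf{764} (2020), 111--156; arXiv:1710.00433.

\bibitem{LS} J.~D.~Lotay and F.~Schulze, \emph{Consequences of strong stability of minimal submanifolds}, Int. Math. Res. Not. (2020), 2352--2360; arXiv:1802.03941.

\bibitem{TW3} C.-J.~Tsai and M.-T.~Wang, \emph{Global uniqueness of the minimal sphere in the Atiyah--Hitchin manifold}, Math. Res. Lett. \textbf{29} (2022), 871--886.

\bibitem{Trinca} F.~Trinca, \emph{Barrier methods for minimal submanifolds in the Gibbons--Hawking ansatz}, New York J. Math. \textbf{28} (2022); arXiv:2010.01322.

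\bibitem{Kr} P.~B.~Kronheimer, \emph{A hyper-K\"ahlerian structure on coadjoint orbits of a semisimple complex group}, J. London Math. Soc. (2) \textbf{42} (1990), 193--208.

\bibitem{Biq} O.~Biquard, \emph{Sur les \'equations de Nahm et la structure de Poisson des alg\`ebres de Lie semi-simples complexes}, Math. Ann. \textbf{304} (1996), 253--276.

\bibitem{Kov} A.~G.~Kovalev, \emph{Nahm's equations and complex adjoint orbits}, Quart. J. Math. Oxford (2) \textbf{47} (1996), 41--58.

\bibitem{Bie} R.~Bielawski, \emph{Lie groups, Nahm's equations and hyperk\"ahler manifolds}, arXiv:math/0509515.

\bibitem{BG} O.~Biquard and P.~Gauduchon, \emph{Hyperk\"ahler metrics on cotangent bundles of Hermitian symmetric spaces}, in Geometry and physics (Aarhus, 1995), Dekker, 1997, 287--298.

\bibitem{MW1} M.~J.~Micallef and J.~G.~Wolfson, \emph{The second variation of area of minimal surfaces in four-manifolds}, Math. Ann. \textbf{295} (1993), 245--267.

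\bibitem{MW2} M.~J.~Micallef and J.~G.~Wolfson, \emph{Area minimizers in a K3 surface and holomorphicity}, Geom. Funct. Anal. \textbf{16} (2006), 437--452.

\bibitem{Ilm} T.~Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no.~520.

\bibitem{HKLR} N.~J.~Hitchin, A.~Karlhede, U.~Lindstr\"om and M.~Ro\v cek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987), 535--589.

\bibitem{Ham} R.~S.~Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{CG} E.~Corrigan and P.~Goddard, \emph{Construction of instanton and monopole solutions and reciprocity}, Ann. Physics \textbf{154} (1984), 253--279.

\bibitem{Simon} L.~Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, 1983.

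\bibitem{Besse} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{Weyl} H.~Weyl, \emph{The classical groups}, Princeton University Press, 1939.

\bibitem{CR} D.~Carando and J.~T.~Rodr\'iguez, \emph{Symmetric multilinear forms on Hilbert spaces: where do they attain their norm?}, Linear Algebra Appl. \textbf{563} (2019), 178--192; arXiv:1810.09373.

\end{thebibliography}

\end{document}
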